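\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ZH}{Z_{\mathrm H}}
\newcommand{\AH}{A_{\mathrm H}}
\newcommand{\WH}{W_{\mathrm H}}

\begin{document}
\title{Heavy Gauge Boson Masses of the Little Higgs Model with T-parity
at ILC: Beyond the Jet Energy Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Littlest Higgs model with T-parity can be tested through the masses of
its heavy gauge bosons $\ZH$ and $\AH$. Existing ILC studies extract them
from energy edges, which the calorimeter smears. We give two better methods
for $e^+e^-\to\ZH\ZH\to\AH\AH hh$. The first uses only the four jet
directions. With exact directions and no background, $N$ events give both
masses with an error $N^{-1/(3/2+b)}$, for arbitrary jet energy errors. Here
$b\simeq0.13$ is the soft-photon exponent. This rate is faster than that of
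any energy fit and is optimal up to logarithms. The second method allows for
background, cuts and imperfect directions. In an analytic detector model its
leading-order errors at the usual representative point are below 0.07\% for
$\ZH$ and 0.52\% for $\AH$, against 0.45\% and 1.4\% for the energy edges.
\end{abstract}

\section{Introduction}

Little Higgs models protect the Higgs mass with a spontaneously broken global
symmetry. In the Littlest Higgs model with T-parity \cite{lht}, the breaking
scale sets the masses of the heavy gauge bosons, and the lightest of them,
$\AH$, is a dark matter candidate. These masses are therefore the first
quantities to measure.

Takubo et al.\ \cite{takubo} simulated $\ZH\ZH$ production at a 1 TeV ILC.
The edges of the Higgs energy spectrum gave the $\ZH$ and $\AH$ masses to
0.9\% and 4.8\%. Kato et al.\ \cite{kato} found that this spectrum also has a
false solution. They removed it by a simultaneous fit with $\WH\WH$ and
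reached 0.56\% and 1.3\%. Errors down to 0.8\% have been quoted for $\AH$
from $\WH\WH$ \cite{ww}. We know of no better projections.

More general methods use both visible momenta, through endpoints
\cite{tovey,edges} or the singularity at the boundary of phase space
\cite{sing}. They take measured energies as input. De R\'ujula and Galindo
\cite{drg} studied the Fisher information of such a singularity, and found in
a one-dimensional example that it grows as the $-3/2$ power of a cutoff. We
use that idea, the classical use of opening angles in $\pi^0\to\gamma\gamma$
\cite{pi0}, and the fact that sharp boundaries can be located faster than
$N^{-1/2}$ \cite{ih}.

Our starting point is that jet energy errors move a Higgs velocity only along
a line fixed by the jet directions. In Theorem 1 we use this to remove the
jet energies from the measurement. In Theorem 2 we use it to weight events by
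their individual resolution. No simulation is performed.

\section{Representative point and target mode}

The signal is $\ZH\ZH\to\AH\AH hh$ with each Higgs boson giving two jets. We
write $M$ and $m$ for the $\ZH$ and $\AH$ masses. Let $Y$ be the rapidity of
$\ZH$ in a collision at full energy, and $y$ the rapidity of $h$ in the $\ZH$
rest frame:
\begin{equation}
 M=\frac{\sqrt s}{2\cosh Y},\qquad m^2=M^2+m_h^2-2Mm_h\cosh y .
\end{equation}
We estimate $\theta=(Y,y)$. The theorems hold for any $Y,y,m>0$.

For numbers we keep the point of Ref.~\cite{takubo}: $\sqrt s=1$ TeV,
$(M,m,m_h)=(368.2,\,81.85,\,134)$ GeV, and $N=23{,}432$ selected signal
events. This point has been overtaken by the LHC \cite{lhc} and serves only
for comparison. It has $Y=0.8227$, $y=0.9516$ and, in GeV,
\begin{equation}\label{eq:jac}
 \delta M=-249\,\delta Y,\qquad \delta m=-514\,\delta Y-664\,\delta y .
\end{equation}
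The Higgs energy edges are $m_h\cosh(Y\pm y)$. The false solution is the
exchange $Y\leftrightarrow y$. Since $y-Y$ is small, the lower edge is also
insensitive to the masses.

\section{Analytic tools}

We neglect widths and the beam energy spread, and take the jets to be
massless and correctly paired. The letters $c$ and $C$ denote positive
constants that do not depend on $N$ or on the small parameters.

\paragraph{Kinematics.}
Four-velocities are points of hyperbolic space, with distance given by
$\cosh d(u,v)=u\cdot v$. Each Higgs velocity $v_i$ lies at distance $y$ from
the velocity $u_i$ of its parent. Without radiation,
$u_{1,2}=(\cosh Y,\pm\vec n\sinh Y)$. Let $\vec n_1$ and $-\vec n_2$ be the
Higgs directions in the parent rest frames. Put
$\omega=(\vec n,\vec n_1,\vec n_2)$ and
$q=\vec n\cdot(\vec n_1\times\vec n_2)$.

Let $\alpha_1\in(0,\pi)$ be the angle from $\vec n$ to $\vec n_1$. Let
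$\alpha_2\in(0,2\pi)$ be the longitude of $\vec n_2$ in their plane, so that
$q/\sin\alpha_1$ is the sine of its latitude. The uniform probability measure
is then
\begin{equation}\label{eq:meas}
 d\omega=\frac1{8\pi}\,dR\,d\alpha_1\,d\alpha_2\,dq,\qquad |q|\le\sin\alpha_1,
\end{equation}
where $dR$ is the normalized measure on the overall orientation. In
particular $P(|q|<x)\le\pi x/2$.

\paragraph{Detector.}
The Higgs decay axis $\vec e_i$ is isotropic. We write $c_i$ for its cosine
to the parent direction in the Higgs rest frame. Multiply the two jet momenta
by $e^{\epsilon\xi}$ and $e^{\epsilon\xi'}$. In the Higgs rest frame their
sum is
\begin{equation}
 m_h\,e^{\epsilon(\xi+\xi')/2}\,(\cosh\zeta,\ \vec e_i\sinh\zeta),
 \qquad \zeta=\epsilon(\xi-\xi')/2 .
\end{equation}
Thus the measured velocity $\hat v_i=p_{jj}/m_{jj}$ is displaced by $\zeta$
along the geodesic $g_i$ joining the two jet directions. This geodesic passes
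through $v_i$ whatever the energy errors are.

When a response model is needed, $\xi$ and $\xi'$ are independent standard
Gaussians. Then $\zeta$ has variance $\epsilon^2/2$ and is independent of
$m_{jj}$. Other errors, including those on the directions, are modelled by an
isotropic Gaussian displacement of $v_i$ before the decay, of width $\tau$
per component. The mean square error along a fixed direction is
\begin{equation}
 \sigma^2=\epsilon^2/6+\tau^2 .
\end{equation}

\paragraph{Information.}
We use standard properties of the Fisher information $I$ and the squared
Hellinger distance $\mathcal H^2$ \cite{stat}. Both are subadditive when a
distribution is split into parts, and neither increases when variables are
discarded. Along a path of parameters,
$\mathcal H\le\frac12\int\sqrt I\,d\theta$.

Let hidden variables $\varpi$ on a compact manifold have a $C^2$ density
$W_\theta\ge0$, so that $|\nabla W|^2\le CW$. Let $X_\theta(\varpi)$ be a
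smooth observable and $J\ge0$ a Lipschitz function. Choose cutoffs with
$\chi^2+\tilde\chi^2=1$ and gradients $O(1/\eta)$, such that $\chi=0$ for
$J<\eta$ and $\tilde\chi=0$ for $J>2\eta$.

\begin{lemma}
Suppose that, where $J>0$, there is a vector field $\mathcal V$ with
$\partial_\theta X=\mathcal V\cdot\nabla X$, $|\mathcal V|\le C/J$ and
$|\nabla\mathcal V|\le C/J^2$. Then the part $\chi^2W$ of the distribution of
$X$ has information at most $C\int_{J>\eta}J^{-4}d\varpi$.
\end{lemma}
\begin{proof}
Put $w=\chi^2W$. For a test function $F$, integration by parts gives
\[
 \partial_\theta\int F(X)\,w=\int F(X)\,[\partial_\theta w-\mathrm{div}(w\mathcal V)].
\]
By the Cauchy--Schwarz inequality,
$I\le\int[\partial_\theta w-\mathrm{div}(w\mathcal V)]^2/w$. The integrand is
at most $CJ^{-4}$ and vanishes for $J<\eta$.
\end{proof}
Additional Gaussian hidden variables are allowed, because they only add
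factors with finite moments.

\section{Analysis}

\subsection{Masses from the jet directions}

In this subsection $\tau=0$ and there is no background. Let $t$ be the
four-velocity of any Lorentz frame, and $\vartheta_i(t)$ the opening angle of
the $i$th jet pair in that frame. Define
\begin{equation}
 \cosh d_i(t)=\frac1{\sin(\vartheta_i(t)/2)} .
\end{equation}
If the jet energies in this frame are $E$ and $E'$, then
$m_h^2=4EE'\sin^2(\vartheta_i/2)$ and $4EE'\le(E+E')^2$. Hence $d_i(t)$ is
the smallest Higgs rapidity allowed by the directions, that is, the distance
from $t$ to $g_i$.

The triangle inequality gives $d(t,u_i)\ge(d_i-y)_+$, where
$x_+=\max(x,0)$. The two parents cannot carry more than the collision energy
in this frame, which is $\sqrt s\,t^0$. Therefore
\begin{equation}\label{eq:bound}
 M\le\frac{\sqrt s\,t^0}{\cosh(d_1(t)-y)_++\cosh(d_2(t)-y)_+}
 \qquad\text{for every }t .
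\end{equation}
This holds in every event, for any amount and direction of radiation. It
contains no jet energy.

Fix $\lambda$ with $\tanh Y<\lambda<1$, for which a rough value of $M$
suffices. Let $(\hat M,\hat y)$ maximize $\ln M-\lambda y$ over $y\ge0$,
subject to (\ref{eq:bound}) for all events. The denominator in
(\ref{eq:bound}) is log-convex in $y$, so this is a convex program in
$(\ln M,y)$. Equation (1) then gives $\hat m$.

We assume that an accepted event has radiated an energy at most $\eta\sqrt s$
with probability
\begin{equation}\label{eq:rad}
 \ge f_0\,\eta^{\,b}\qquad(0<\eta\le1),
\end{equation}
where $0<f_0\le1$ and $b\ge0$. Initial-state radiation gives
$b=(2\alpha/\pi)[\ln(s/m_e^2)-1]=0.13$ at 1 TeV \cite{kf}. Beamstrahlung with
a finite probability of no emission changes only $f_0$.

We also assume that, given a small energy loss, the accepted events have an
angular density bounded below. This is needed only on the two small patches
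used in the proof, so cuts elsewhere are harmless. Polarization cannot empty
a patch, because each decay has the weight
$1+|\vec\varepsilon\cdot\vec p_h|^2/m^2\ge1$.

\begin{theorem}
(i) For any jet energy errors and all small $\eta$,
\[
 P\big(|\hat M-M|+|\hat m-m|>C\eta\big)\le2\exp\big(-cN\eta^{3/2+b}\big).
\]
Both masses are thus found with an error $O(N^{-1/(3/2+b)})$.

(ii) Suppose that the jet energies are also measured, with a fixed resolution
$\epsilon>0$. No estimator of $M$ or $m$ has an error below
$c\,(N\ln^2N)^{-1/(3/2+b)}$ uniformly over nearby masses and over radiation
spectra obeying (\ref{eq:rad}).
\end{theorem}

\begin{proof}[Proof of (i)]
Take a configuration without radiation and a point $t$ off the line $u_1u_2$.
Place $v_i$ on the extension of the geodesic from $t$ through $u_i$, and take
$c_1=c_2=0$. This configuration has $q=0$. With $r_i=d(t,u_i)$ it satisfies
\begin{equation}\label{eq:eq}
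 d_i(t)=r_i+y,\qquad \sqrt s\,t^0=M(\cosh r_1+\cosh r_2).
\end{equation}
The two geodesics cross transversally at $t$. A crossing point with these
properties therefore exists on an open patch of $(R,\alpha_1,\alpha_2)$.
Define
\[
 \mu=\frac{\sinh r_1+\sinh r_2}{\cosh r_1+\cosh r_2}.
\]
For $t$ equidistant from $u_1$ and $u_2$ we have $\mu=\tanh r_1$, which takes
every value in $(\tanh Y,1)$. Choose one patch on which $\mu\le\lambda-c$ and
another on which $\mu\ge\lambda+c$.

Call an event \emph{good} if it lies over one of the patches, has
$|q|,|c_1|,|c_2|\le\sqrt\eta$, and has lost at most $\eta\sqrt s$. By
(\ref{eq:meas}) and (\ref{eq:rad}), this has probability at least
$c\eta^{3/2+b}$ for each patch. Both patches therefore contain a good event,
except with the probability stated in the theorem.

For a good event, take $t$ and $r_i$ from the corresponding configuration
with $q=c_i=0$ and no radiation. Without radiation, $r_i+y-d_i(t)$ is a
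smooth non-negative function that vanishes at $q=c_i=0$. It is therefore
$O(q^2+c_i^2)$. Radiation changes it by $O(\eta)$. So
$d_i(t)\ge r_i+y-C\eta$.

The function $\ln[\cosh(r_1+x)_++\cosh(r_2+x)_+]$ is convex, with slope $\mu$
at $x=0$. Apply (\ref{eq:bound}) to $(\hat M,\hat y)$ and use the tangent
line at $x=0$. With (\ref{eq:eq}) this gives
\[
 \ln(\hat M/M)\le\mu(\hat y-y)+C\eta .
\]
The true point obeys all the constraints, so
$\ln(\hat M/M)\ge\lambda(\hat y-y)$. Hence
$(\lambda-\mu)(\hat y-y)\le C\eta$. The two patches give both signs of
$\lambda-\mu$. It follows that $|\hat y-y|\le C\eta$ and
$|\ln(\hat M/M)|\le C\eta$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take uniform angular distributions. Let $P_Y$ be the distribution of one
event without radiation, at fixed $y$. We apply the Lemma with hidden
variables $(\omega,\vec e_i,\zeta_i)$ and $X=(g_i,\hat v_i)$.

To keep $X$ fixed when $Y$ changes, turn $\vec n$, slide $v_i$ along $g_i$ by
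$d\ell_i$, and shift $\zeta_i$ by $-d\ell_i$. The conditions $d(u_i,v_i)=y$
become
\[
 -\sinh Y\;\vec n_{i\perp}\cdot d\vec n+c_i\,d\ell_i=(\vec n\cdot\vec n_i)\,dY ,
\]
where $\perp$ refers to $\vec n$. Put $s_i=|\vec n_{i\perp}|$. Up to factors
of $\sinh Y$, the Gram determinant of these two linear equations is
\[
 J^2=q^2+s_1^2c_2^2+s_2^2c_1^2+c_1^2c_2^2 .
\]
Their least-norm solution gives a vector field as required by the Lemma.

We have $q=s_1s_2\sin\phi$, where $\phi,c_1,c_2$ are uniform and independent
of $s_1,s_2$. Averaging over $s_1,s_2$ gives
\[
 P(J<x)\le\Big\langle\frac{x}{s_1s_2}\min\Big(1,\frac x{s_1}\Big)
 \min\Big(1,\frac x{s_2}\Big)\Big\rangle\le Cx^3\ln^2x .
\]
Bound the part $\tilde\chi^2$ by its total probability and the part $\chi^2$
by the Lemma. With $\eta=\sqrt a$ this yields
\[
 \mathcal H^2(P_Y,P_{Y+a})\le C(\eta^3+a^2/\eta)\ln^2\eta\le Ca^{3/2}\ln^2a .
\]

Now compare two models. The first has parameters $(Y,y)$ and no radiation.
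The second has $(Y+a,y)$, and radiates nothing with probability $p=f_0a^b$.
Otherwise its two beams radiate equally, by just enough to reduce the parent
rapidity to $Y$. The fractional loss is $1-\cosh Y/\cosh(Y+a)\le a$, so both
models obey (\ref{eq:rad}).

The second model has the distribution $(1-p)P_Y+pP_{Y+a}$. Its squared
distance from the first is at most $Ca^{3/2+b}\ln^2a$. For
$a=c\,(N\ln^2N)^{-1/(3/2+b)}$, no test on $N$ events distinguishes the two
reliably \cite{stat}. By (1), both $M$ and $m$ differ between them by order
$a$.
\end{proof}

For QED the rate is $N^{-0.61}$. By contrast, a fit to the Higgs energies
cannot beat $N^{-1/2}$, even without radiation. Indeed, if all true angles
are revealed, the logarithms of the jet energies are Gaussian with means
smooth in $\theta$, so $I\le CN/\epsilon^2$.

\subsection{Masses in the presence of background}

A single background event can violate (\ref{eq:bound}). We now allow
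background and $\tau>0$, and use the jet energies. As in Ref.~\cite{takubo},
the signal shape and the background are taken as known. The assumptions are
as follows.
\begin{itemize}
\item The weight $W_\theta(\omega)\ge0$ contains the matrix element, spin
correlations and selection efficiency. It is uniformly $C^2$. Without
radiation it has mean one and does not vanish identically on $q=0$.
\item On average $f_0N$ accepted events have no radiation. The others have
collinear radiation with a spectrum free of atoms. Their pair frame has
rapidity $y_0$, and their parents have rapidity $Y'<Y$ in it. We require
$|y_0|\le Y'-c$, which allows one beam to lose about 40\% of its energy at
the representative point.
\item The background is proportional to $N$ and has a bounded density in
$(\hat v_1,\hat v_2)$. Event numbers are Poisson distributed.
\end{itemize}

For trial values $(Y,y)$ define
\begin{gather}
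 x_i=\frac{v_i^0-\cosh Y\cosh y}{\sinh Y\sinh y},\qquad
 z=\frac{\cosh^2y-v_1^0v_2^0-\vec v_1\cdot\vec v_2}{\sinh^2y},\nonumber\\
 \Delta=1-x_1^2-x_2^2-z^2+2x_1x_2z .
\end{gather}
At the true masses and without radiation, $x_i=\vec n\cdot\vec n_i$ and
$z=\vec n_1\cdot\vec n_2$, so $\Delta=q^2$. Events accumulate at $\Delta=0$.
This is the known boundary singularity \cite{sing}, and $z$ is equivalent to
the contralinear mass of Ref.~\cite{tovey}.

We need the derivatives of $\Delta$ at $q=0$. Put $\alpha_{1,2}=A\pm B$ and
\begin{gather*}
 U=\cos B,\qquad V=\cos A,\qquad L=U\coth Y+V\coth y,\qquad H=2L\sin B,\\
 S^2=\sin^2\alpha_1+\sin^2\alpha_2=2U^2+2V^2-4U^2V^2 .
\end{gather*}
At $q=0$ we have $x_i=\cos\alpha_i$ and $z=\cos2B$, so
\[
 (\partial_{x_1},\partial_{x_2},\partial_z)\Delta
 =2(\sin\alpha_2\sin2B,\,-\sin\alpha_1\sin2B,\,-\sin\alpha_1\sin\alpha_2).
\]
Moving $v_i$ at fixed distance from $u_i$ preserves $\Delta=q^2$ and has no
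first-order effect. Moving it away from $u_i$ changes $x_i$ at the rate
$\coth Y+x_i\coth y$, and $z$ at the rate $(z-1)\coth y$. The two radial
derivatives of $\Delta$ are thus $2H\sin\alpha_2$ and $-2H\sin\alpha_1$.
Minus their sum is $\partial_y\Delta$. Also
$\partial_Yx_i=-(\coth y+x_i\coth Y)$ and $\partial_Yz=0$. Therefore
\begin{equation}\label{eq:grad}
 |\nabla\Delta|=2|H|S,\qquad
 (\partial_Y,\partial_y)\Delta=4H\sin B\,(U,V).
\end{equation}

The error on $\Delta$ can be computed in each event from its measured decay
axes:
\[
 \sigma_\Delta^2=\tau^2|\nabla\Delta|^2
 +\frac{\epsilon^2}2\sum_i(\vec e_i\cdot\nabla_i\Delta)^2 .
\]
We give each event the two-component weight
\begin{equation}\label{eq:F}
 F_\theta=\chi_0\,\frac{\partial_\theta\Delta}{\sigma_\Delta}\,
 \psi\Big(\frac{\Delta}{\sigma_\Delta}\Big).
\end{equation}
Here $\psi$ and $\chi_0(\hat v_1,\hat v_2)\in[0,1]$ are smooth with compact
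support, and $\chi_0$ is supported where $\nabla\Delta\ne0$. The estimator is
the local solution of $\sum F_\theta=\langle\sum F_\theta\rangle_\theta$,
where the sums run over events. Finally, let
\begin{equation}\label{eq:G}
 G=2\pi\Big\langle W\,|\sin B|^{5/2}\,|L|^{1/2}S^{-3/2}
 \begin{pmatrix}U^2&UV\\UV&V^2\end{pmatrix}\Big\rangle ,
\end{equation}
averaged uniformly over $R$, $A$ and $B$ at $q=0$. This matrix is positive
definite, because $U/V$ is not constant on any open set.

\begin{theorem}
Fix $\tau/\epsilon>0$ and let $\sigma$ be sufficiently small.

(i) For suitable $\chi_0$ and $\psi$, the large-$N$ covariance of the
estimator of $(Y,y)$ is at most $\sigma^{3/2}(0.95f_0NG)^{-1}$.

(ii) Any given $\theta'\ne\theta$, including the false solution, is
distinguished from $\theta$ by the $\ZH\ZH$ sample alone.

(iii) Every unbiased estimator has an error of at least
$c\,\sigma^{3/4}N^{-1/2}$. One that uses only the two Higgs energies has an
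error of at least $c\,\sigma^{1/2}N^{-1/2}$.
\end{theorem}

\begin{proof}
The large-$N$ covariance is $\mathsf D^{-1}\mathsf C\,\mathsf D^{-T}$
\cite{stat}. Here $\mathsf C=\langle\sum FF^T\rangle$, and $\mathsf D$ is the
derivative of $\langle\sum F\rangle$ with respect to the true parameters at
fixed $F$.

\emph{Events without radiation.} The measured value of $\Delta$ is
$q^2+\sigma_\Delta\xi+O(\sigma^2)$, with $\xi$ a standard Gaussian. A change
$d\theta$ of the true parameters shifts it by
$-\partial_\theta\Delta\cdot d\theta$. The term in which this shift acts on
$\psi$ dominates $\mathsf D$, and all other terms are smaller by $O(\sigma)$.
Substitute $q^2=\sigma_\Delta x'$ in (\ref{eq:meas}), and let
\[
 g(x)=\int_0^\infty\frac{e^{-(x-x')^2/2}}{\sqrt{2\pi x'}}\,dx',\qquad
 K[\chi_0]=\frac\pi4\Big\langle W\chi_0\,
 \frac{\partial_\theta\Delta\,\partial_\theta\Delta^T}{\sigma_\Delta^{3/2}}\Big\rangle ,
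\]
where the average now includes the decay axes. Dominated convergence gives,
up to $o(N\sigma^{-3/2})$,
\begin{equation}\label{eq:DC}
 \mathsf D=-f_0N\,K[\chi_0]\int\psi'g,\qquad
 \mathsf C=f_0N\,K[\chi_0^2]\int\psi^2g .
\end{equation}

\emph{Other events.} Any other event contributes at most $C\sigma^{-2}$ to
$\mathsf D$ or $\mathsf C$, and only if it lies in a layer
$|\Delta|\le C\sigma$. This layer has volume $O(\sigma)$, so the background
is negligible. For radiative events we must show that the layer has
probability $o(\sqrt\sigma)$. Since the noise has Gaussian tails, it suffices
to show this for the true velocities. For use in (ii), we allow these events
to have any rapidities $(Y',y',y_0)\ne(Y,y,0)$.

For fixed rapidities, the map $\omega\mapsto(v_1,v_2)$ has Jacobian
proportional to $|\vec n_{1\perp}\times\vec n_{2\perp}|=|q|$. It is at most
two-to-one for $q\ne0$, since $\vec n$ then obeys two independent linear
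equations. Events with $|q|>\Lambda\sqrt\sigma$ therefore enter the layer
with probability $O(\sqrt\sigma/\Lambda)$.

The remaining events have total probability $O(\Lambda\sqrt\sigma)$. They
enter the layer with probability $o(\sqrt\sigma)$, provided that
$\Delta\ne0$ on almost all of their coplanar configurations. By analyticity
it suffices to find one such configuration. There are two cases.

If $y_0\ne0$, take all momenta along the beam, with Higgs rapidities $\rho_1$
and $-\rho_2$. Then
\[
 \Delta\sinh^2Y\sinh^4y=
 -[\sinh(\rho_1-\rho_2)\cosh Y-(\sinh\rho_1-\sinh\rho_2)\cosh y]^2 .
\]
Set $\rho_1=Y'\pm y'+y_0$ and $\rho_2=Y'\pm y'-y_0$. Vanishing requires
$\cosh y_0\cosh Y=\cosh(Y'\pm y')\cosh y$, which cannot hold for both signs.

If $y_0=0$, take $\vec n_2=-\vec n_1$. As $\vec n_1$ turns, $z$ and $x_1+x_2$
stay constant while $x_1-x_2$ varies. We have
\[
 \Delta=1-z^2-\tfrac12(1-z)(x_1+x_2)^2-\tfrac12(1+z)(x_1-x_2)^2 .
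\]
Identical vanishing forces $z=-1$ and $x_1+x_2=0$. This means $y'=y$ and
$Y'=Y$, which was excluded.

Now let $\Lambda\to\infty$. The choice $\Lambda=1$ gives a uniform
$O(\sqrt\sigma)$ bound, so we may integrate over the radiation spectrum. Thus
(\ref{eq:DC}) holds for the whole sample.

\emph{Part (i).} Let $\chi_0$ increase to one where $\nabla\Delta\neq0$. The
average of $\sigma_\Delta^2$ over the axes is $\sigma^2|\nabla\Delta|^2$.
Jensen's inequality and (\ref{eq:grad}) then give $K[1]\ge\sigma^{-3/2}G$.
Let $\psi$ approach $e^{-\gamma x}$. Since
$\int e^{-\gamma x}g=e^{\gamma^2/2}\sqrt{\pi/\gamma}$,
\[
 \frac{(\int\psi'g)^2}{\int\psi^2g}\to\sqrt{2\pi}\,\gamma^{3/2}e^{-\gamma^2}
 =0.954\qquad\text{for }\gamma^2=3/4 .
\]

\emph{Part (ii).} Consider the layer defined by $\theta$. It contains at
least $cN\sqrt\sigma$ events on average if $\theta$ is true. By the argument
above, it contains $o(N\sqrt\sigma)$ if $\theta'$ is true.

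\emph{Part (iii).} Remove the background and reveal the radiation, which can
only increase $I$. Apply the Lemma with $\eta=\sqrt\tau$. In the part
$\tilde\chi^2W$ reveal $\omega$ as well, so that the Gaussian displacement
limits the information to $C\tau^{-2}P(J<2\eta)$. If $P(J<x)\le Cx^k$ with
$k<4$, the two parts together give $I\le CN\tau^{k/2-2}$.

For $X=(v_1,v_2)$, inverting the Jacobian gives $\mathcal V$ with $J=|q|$, so
$k=1$. For the energies take $X=(v_1^0,v_2^0)$, which by rotation invariance
determines the distribution of the measured energies. Each $v_i^0$ is linear
in the cosine of the decay angle, measured from the parent's laboratory
direction. Let $\mathcal V$ change these two angles, and let $J$ be the
smaller of their sines. Then $k=2$. The Cram\'er--Rao inequality gives both
claims.
\end{proof}

\subsection{Accuracy at the representative point}

We evaluate (\ref{eq:G}) for $W=1$. The arithmetic--geometric mean inequality
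with weights $4/7$ and $3/7$ gives
\[
 |L|^{1/2}S^{-3/2}\ge\frac{28L^2-3L^4S^2}{32\sqrt2}.
\]
The weight $|\sin B|^{5/2}$ has mean
$\Gamma(7/4)/[\sqrt\pi\,\Gamma(9/4)]=0.4577$. With this weight normalized,
$U$ and $V$ are independent and symmetric, and
\[
 \langle U^{2,4,6,8}\rangle=\tfrac29,\tfrac4{39},\tfrac{40}{663},\tfrac{80}{1989},
 \qquad
 \langle V^{2,4,6,8}\rangle=\tfrac12,\tfrac38,\tfrac5{16},\tfrac{35}{128}.
\]
For $\coth Y=1.4781$ and $\coth y=1.3505$ we find
\begin{align*}
 \langle L^2\,(U^2,UV,V^2)\rangle&=(0.4267,\ 0.4436,\ 0.9266),\\
 \langle L^4S^2\,(U^2,UV,V^2)\rangle&=(1.697,\ 2.091,\ 3.790).
\end{align*}
To the digits shown, therefore,
$G\ge\left(\begin{smallmatrix}0.436&0.391\\0.391&0.926\end{smallmatrix}\right)$.
Theorem 2 and (\ref{eq:jac}) give
\begin{equation}\label{eq:final}
 \delta M\le495\ \mathrm{GeV}\;\frac{\sigma^{3/4}}{\sqrt{f_0N}},\qquad
 \delta m\le850\ \mathrm{GeV}\;\frac{\sigma^{3/4}}{\sqrt{f_0N}} .
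\end{equation}

For comparison, we treat the edges of the dijet energy in the same model and
at leading order. They lie at $E=406.4$ and $135.1$ GeV, with momenta
$p=383.7$ and $17.3$ GeV. Their height is $n_E=2f_0N/(271.3\ \mathrm{GeV})$,
and their width obeys $\sigma_E^2\ge\epsilon^2E^2/2+\tau^2p^2$. A Gaussian
step has information $(n_E/\sigma_E)\int\varphi^2/\Phi=0.903\,n_E/\sigma_E$
on its position, where $\varphi$ and $\Phi$ are the normal density and
distribution function. The errors on $y\pm Y$ are $\delta E/p$.

Table \ref{tab} shows the result. The value $\epsilon=3.5\%$ is typical of
particle flow calorimetry \cite{pfa}, while $\tau$ and $f_0=0.4$ are
illustrative. The ratio between the two methods does not depend on $f_0$ or
$N$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Method & $(\epsilon,\tau)$ & $\delta M/M$ & $\delta m/m$\\\hline
Simulation, $\ZH\ZH$ \cite{takubo} & & 0.9\% & 4.8\%\\
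Simulation, combined fit \cite{kato} & & 0.56\% & 1.3\%\\\hline
Energy edges & (3.5\%, 0.01) & $\ge0.45\%$ & $\ge1.4\%$\\
Eq.~(\ref{eq:final}) & (3.5\%, 0.01) & $\le0.067\%$ & $\le0.52\%$\\\hline
Energy edges & (7\%, 0.02) & $\ge0.64\%$ & $\ge2.0\%$\\
Eq.~(\ref{eq:final}) & (7\%, 0.02) & $\le0.12\%$ & $\le0.87\%$\\\hline
\end{tabular}
\caption{Statistical errors. The last four rows are leading terms at small
resolution, for $W=1$, $N=23{,}432$ and $f_0=0.4$.}\label{tab}
\end{table}

The last four rows are not a detector simulation, and only comparisons among
them are made under equal conditions. Background and the radiative tail enter
at higher order in $\sigma$, and we have not evaluated those terms.
Theorem 2 also idealizes soft radiation as no radiation. Rescaling the dijet
to the Higgs mass would improve the edge method, but by part (iii) it cannot
change the exponent $1/2$.

\section{Summary}

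The $\ZH$ and $\AH$ masses test the symmetry breaking of the Littlest Higgs
model with T-parity. We have shown that $\ZH\ZH$ events determine both of
them better than any fit to the Higgs energies, in two regimes.

With exact jet directions and no background, the calorimeter is not needed.
The bound (\ref{eq:bound}) gives an error $N^{-1/(3/2+b)}$ for arbitrary jet
energy errors and an unknown radiation spectrum. This is optimal up to
logarithms.

With background, smooth cuts and a small resolution $\sigma$, the weight
(\ref{eq:F}) reduces the error from $\sigma^{1/2}N^{-1/2}$ to the optimal
order $\sigma^{3/4}N^{-1/2}$. The false solution is removed without a second
process. At the representative point the leading errors are at most 0.067\%
and 0.52\%, smaller than those of the energy edges by factors of more than
six and nearly three. A full simulation, including jet clustering, is needed
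to establish how much of this gain an experiment would retain.

\end{document}
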